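\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amsthm, amsmath, amssymb, mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{\bf Definition}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Zalg}{\mathcal{Z}_{\le w}^{\textup{alg}}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}

\title{A short proof of the polynomial basis theorem for multizeta values in positive characteristic}
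\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A recent theorem of Lai states that Thakur's multiple zeta values generate a polynomial algebra over $\bbF_q(\theta)$. It provides explicit free generators and the transcendence degree in each bounded weight.
We give a short proof of the full theorem.

We quote only the grading theorem, the linear basis theorem, and Carlitz's formula for power sums.
The main point is to run the recursion for truncated Carlitz multiple polylogarithms from a general initial value.
One lemma then yields the stuffle relations, the carry relations, and Lai's derivations.
The Jacobian criterion over $\bbF_q$ and a count of generators finish the proof.
\end{abstract}

\section{Introduction}
\subsection{Background}

The algebraic relations among the values of the Riemann zeta function at integers greater than $1$ remain a matter of conjecture.
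For the function field analogues introduced by Carlitz \cite{Carlitz} in 1935, the corresponding problem was solved by Chang and Yu \cite{CY} in 2007.
This paper concerns the multiple version of Carlitz's values, which Thakur \cite{Thakur2004} defined in 2004.

Fix a power $q$ of a prime $p$, and put $A=\bbF_q[\theta]$, $K=\bbF_q(\theta)$ and $K_\infty=\bbF_q(\!(1/\theta)\!)$.
A \emph{tuple} is a finite, possibly empty, sequence $\fs=(s_1,\ldots,s_r)$ of positive integers.
It has \emph{depth} $\dep(\fs)=r$ and \emph{weight} $\wt(\fs)=s_1+\cdots+s_r$.
Its multiple zeta value is
\[
\zeta_A(\fs)=\sum_{\substack{f_1,\ldots,f_r\in A \text{ monic}\\ \deg f_1>\cdots>\deg f_r}} \frac{1}{f_1^{s_1}\cdots f_r^{s_r}}\in K_\infty, \qquad \zeta_A(\emptyset)=1.
\]
We write $\cZ$ for the $K$-span of all these values, and $\cZ_n$ for the $K$-span of those of weight $n$.

\begin{theorem}[{Thakur \cite{Thakur2010}, Chang \cite[Theorem 2.2.1]{Chang}}]\label{thm_grading}
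We have $\cZ_m\cZ_n\subset\cZ_{m+n}$ for all $m,n\ge0$, and $\cZ=\bigoplus_{n\ge0}\cZ_n$.
\end{theorem}

A \emph{Todd--Thakur tuple} is a tuple that has no entry greater than $q$ and does not end in $q$.
The next statement was conjectured by Todd \cite{Todd} and Thakur \cite{Thakur2017}. Its spanning half is due to Ngo Dac \cite{NgoDac}.

\begin{theorem}[{Chang--Chen--Mishiba \cite[Theorem 1.5]{CCM}, Im--Kim--Le--Ngo Dac--Pham \cite[Theorem B]{IKLNP}}]\label{thm_basis}
The values $\zeta_A(\ft)$ at the Todd--Thakur tuples $\ft$ of weight $n$ form a $K$-basis of $\cZ_n$.
Hence the numbers $d_n=\dim_K\cZ_n$ satisfy
\[
\sum_{n\ge0}d_nX^n=\frac{1-X^q}{1-X-X^2-\cdots-X^q}.
\]
\end{theorem}

We shall compute with the Carlitz multiple polylogarithm values of \cite{Chang}. These are $\Li(\emptyset)=1$ and
\begin{equation}\label{def_Li}
\Li(\fs)=\sum_{k_1>\cdots>k_r\ge0}x_{k_1}^{s_1}\cdots x_{k_r}^{s_r}, \qquad\text{where } x_k=\prod_{i=1}^{k}\frac{1}{\theta-\theta^{q^i}},\quad x_0=1.
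\end{equation}
By Carlitz's formula \cite[Theorem 5.9.1]{Thakur2004}, for $1\le s\le q$ the sum of $f^{-s}$ over the monic $f\in A$ of degree $k$ is $x_k^s$.
Thus
\begin{equation}\label{eqn_Carlitz}
\Li(\ft)=\zeta_A(\ft)\quad\text{for every Todd--Thakur tuple }\ft.
\end{equation}

\subsection{Main result}

Order tuples first by depth and then lexicographically, and denote this order by $\prec$.
Let $\ft_{n,1}\prec\cdots\prec\ft_{n,d_n}$ be the Todd--Thakur tuples of weight $n$.
With $D=\theta^q-\theta$, put
\[
z_{n,j}=\sum_{i=1}^{d_n}D^{\,i\cdot4^{nj}}\zeta_A(\ft_{n,i})\in\cZ_n \qquad(n,j\ge1).
\]
Write $\Zalg=K[\zeta_A(\fs):\wt(\fs)\le w]$, and let $a_1,a_2,\ldots$ be the unique integers with
\begin{equation}\label{def_an}
\prod_{n\ge1}(1-X^n)^{-a_n}=\frac{1-X^q}{1-X-X^2-\cdots-X^q}.
\end{equation}
Our aim is a simpler proof of the following theorem. For earlier partial results, we refer to \cite[\S1]{Lai}.

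\begin{theorem}[{Lai \cite[Theorem 1.6]{Lai}}]\label{thm_main}
The family $z_{n,j}$ $(n\ge1,\ 1\le j\le a_n)$ is algebraically independent over $K$ and generates the $K$-algebra $\cZ$.
For every $w\ge1$, its members with $n\le w$ generate $\Zalg$.
Thus $\cZ$ and $\Zalg$ are polynomial algebras, and $\trdeg_K\Zalg=a_1+\cdots+a_w$.
\end{theorem}

The only results on multizeta values that we use without proof are Theorems \ref{thm_grading} and \ref{thm_basis} and Equation \eqref{eqn_Carlitz}.
Like the proof in \cite{Lai}, ours detects algebraic independence with derivations. It is simpler in three respects.

\begin{enumerate}
\item \emph{The derivations come from changing an initial value} (Sections \ref{sec_carry} and \ref{sec_der}).
The proof in \cite{Lai} imports the carry relations, a comparison of spans, and Hoffman's theorem on the deconcatenation coproduct. It then finds a basis of the relations, computes the coproduct of each relation, and verifies the Leibniz rule.
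We observe that the telescoping proof of the carry relations works from a general initial value.
The trivial initial value gives the relations, and an infinitesimal one gives the derivations. No coproduct is computed.

\item \emph{The ground field is $\bbF_q$} (Section \ref{sec_trdeg}).
We treat $\theta$ as one more variable and $d/d\theta$ as one more derivation.
Independence then follows from a single triangular Jacobian matrix, and the imperfection of $K$ needs no treatment.

\item \emph{Generators are counted} (Section \ref{sec_gen}).
We show that the $z_{n,j}$ generate and compare their number with a lower bound for the transcendence degree.
This avoids building a preliminary polynomial basis and passing from it to the $z_{n,j}$ by a polynomial automorphism.
\end{enumerate}

Several ingredients are borrowed.
The derivations of Section \ref{sec_der}, their use together with the grading, the degree bound in Section \ref{sec_carry}, and the idea of separating powers of $D$ in Section \ref{sec_gen} are from \cite{Lai}, where the initial proof is credited to GPT-6 Astra.
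The carry relations and their triangularity for $\prec$ are due to Im, Kim and Ngo Dac \cite{IKN}; see \cite[\S3]{CCM} for closely related relations, and \cite{HHLL} for the name and the operator $\sfC$.
For the trivial initial value, our telescoping is the method of binary relations of Thakur \cite{Thakur2009} and Todd \cite{Todd}; compare \cite{Hu}.
The conclusion of Lemma \ref{lem_key} can also be deduced from Mishiba's coaction of $\cZ/\zeta_A(q-1)\cZ$ on $\cZ$ (see \cite{Mishiba} and \cite[Theorem 1.1]{Tsui}), which we do not use.
In characteristic zero, Racinet \cite{Racinet} obtained polynomiality for the double shuffle equations by a similar principle of moving one solution to others.

\medskip
\noindent\textbf{Statement on AI use}: This paper, including its proofs, was written by an AI model.

\section{Carry relations and initial values}\label{sec_carry}

In this section, we prove the carry relations for a general initial value, and then use them to describe the homomorphisms from $\cZ$ to the dual numbers.

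\subsection{Notation}

Let $\sS$ be the $K$-vector space with the tuples as a basis.
Commas denote concatenation, extended multilinearly.
The stuffle product is the bilinear operation on $\sS$ with identity $\emptyset$ that is given, for $\fs=(a,\fs')$ and $\ft=(b,\ft')$, by
\begin{equation}\label{def_stuffle}
\fs*\ft=(a,\fs'*\ft)+(b,\fs*\ft')+(a+b,\fs'*\ft').
\end{equation}
By induction, $\fs*\ft$ is a sum of tuples of weight $\wt(\fs)+\wt(\ft)$ and of depth at least $\max(\dep(\fs),\dep(\ft))$.

Put $\sfC\emptyset=(q)$ and $\sfC(b,\ft')=(q+b,\ft')+(q,b,\ft')$.
For $\fh\ne\emptyset$, let $\fh^+$ be $\fh$ with its last entry increased by $1$.
The \emph{carry relation} attached to tuples $\fh,\ft$ is
\[
\rho(\fh;\ft)=(\fh,\sfC\ft)+D\cdot\big(\fh,1,(q-1)*\ft\big)+D\cdot\big(\fh^+,(q-1)*\ft\big)\in\sS,
\]
where the last term is omitted if $\fh=\emptyset$.
All its tuples have weight $\wt(\fh)+\wt(\ft)+q$, and
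\begin{equation}\label{eqn_rho_rec}
\rho\big((a,\fh);\ft\big)=\big(a,\rho(\fh;\ft)\big)+\one_{\fh=\emptyset}\,D\cdot\big(a+1,(q-1)*\ft\big).
\end{equation}
Let $\sR\subset\sS$ be the span of the carry relations, and let $B=K_\infty[\varepsilon]/(\varepsilon^2)$.

\begin{definition}
A \emph{character} is a $K$-linear map $\chi:\sS\to B$ such that $\chi(\emptyset)=1$ and $\chi(\fs*\ft)=\chi(\fs)\chi(\ft)$ for all tuples $\fs,\ft$.
It is \emph{admissible} if $\chi(\sR)=0$.
\end{definition}

\subsection{Changing the initial value}

Put $u_k=\sum_{0\le i<k}x_i^{q-1}$. We need Thakur's identity \cite{Thakur2009}
\begin{equation}\label{eqn_fund}
Dx_{k+1}u_{k+1}=-x_k^q \qquad(k\ge0).
\end{equation}
To prove it by induction, note that $Du_k=(\theta^{q^{k+1}}-\theta^q)x_k^{q-1}$. Indeed, both sides vanish for $k=0$, and both equal $-x_{k-1}^q/x_k$ for $k\ge1$.
Adding $Dx_k^{q-1}$ gives $Du_{k+1}=(\theta^{q^{k+1}}-\theta)x_k^{q-1}=-x_k^q/x_{k+1}$.

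\begin{lemma}\label{lem_key}
Let $\chi$ be an admissible character that vanishes on the tuple $(q-1)$. Then
\begin{equation}\label{def_L}
L(\fs)=\sum_{(\fh,\ft)=\fs}\Li(\fh)\,\chi(\ft)
\end{equation}
defines an admissible character $L$. In this sum, $\fh$ and $\ft$ may be empty.
\end{lemma}

\begin{proof}
Define $L_k$ by \eqref{def_L}, with all summation indices in \eqref{def_Li} restricted to be less than $k$.
Then $L_k(\fs)\to L(\fs)$ as $k\to\infty$, and
\begin{equation}\label{eqn_rec}
L_0=\chi,\qquad L_k(\emptyset)=1,\qquad (L_{k+1}-L_k)(a,S)=x_k^aL_k(S)\quad(a\ge1,\ S\in\sS).
\end{equation}
If $L_k$ is a character, then so is $L_{k+1}$, because \eqref{def_stuffle} and \eqref{eqn_rec} give
\begin{align*}
L_{k+1}(\fs*\ft)&=L_k(\fs*\ft)+x_k^aL_k(\fs'*\ft)+x_k^bL_k(\fs*\ft')+x_k^{a+b}L_k(\fs'*\ft')\\
&=\big(L_k(\fs)+x_k^aL_k(\fs')\big)\big(L_k(\ft)+x_k^bL_k(\ft')\big)=L_{k+1}(\fs)L_{k+1}(\ft).
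\end{align*}
Hence all the $L_k$, and their limit $L$, are characters.
Since $\chi(q-1)=0$, we have $L_k(q-1)=u_k$, and so $L_k((q-1)*\ft)=u_kL_k(\ft)$.

We now show by induction on $k$ that, for all $\fh$ and $\ft$,
\begin{equation}\label{eqn_tele}
L_k\big(\rho(\fh;\ft)\big)+\one_{\fh=\emptyset}\,Dx_ku_kL_k(\ft)=0.
\end{equation}
This holds for $k=0$, since $\chi$ is admissible and $u_0=0$. Assume that it holds for $k$.
By \eqref{eqn_rho_rec} and \eqref{eqn_rec}, the value of $L_{k+1}-L_k$ at $\rho((a,\fh);\ft)$ is $x_k^a$ times the left side of \eqref{eqn_tele}, which is zero.
This settles the case of a nonempty first argument.
For the other case, \eqref{eqn_rec} gives $(L_{k+1}-L_k)(\sfC\ft)=x_k^qL_{k+1}(\ft)$: both sides are $x_k^q$ if $\ft=\emptyset$, and $x_k^{q+b}L_k(\ft')+x_k^qL_k(\ft)$ if $\ft=(b,\ft')$.
Therefore
\[
L_{k+1}\big(\rho(\emptyset;\ft)\big)=L_k\big(\rho(\emptyset;\ft)\big)+Dx_ku_kL_k(\ft)+x_k^qL_{k+1}(\ft)=-Dx_{k+1}u_{k+1}L_{k+1}(\ft)
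\]
by the induction hypothesis and \eqref{eqn_fund}. This proves \eqref{eqn_tele}.

As $k\to\infty$, the factors $u_k$ and $L_k(\ft)$ converge while $x_k\to0$. Hence $L(\rho(\fh;\ft))=0$.
\end{proof}

\subsection{Reduction to Todd--Thakur tuples}

Degrees of elements of $\bbF_p[D]$ are always taken with respect to $D$.

\begin{lemma}\label{lem_red}
Modulo $\sR$, each tuple of weight $n\ge1$ is a linear combination of Todd--Thakur tuples of weight $n$, with coefficients in $\bbF_p[D]$ of degree at most $2^{n-1}$.
\end{lemma}

\begin{proof}
A tuple $\fs$ that is not Todd--Thakur has the form $(\fh,q)$ or $(\fh,q+b,\ft')$ with $b\ge1$.
It is then the first term of $\rho(\fh;\ft)$, with $\ft=\emptyset$ or $\ft=(b,\ft')$ respectively, and its depth is $\dep(\fh)+\max(1,\dep(\ft))$.
Every other term of $\rho(\fh;\ft)$ either has greater depth, or has the same depth and begins with $\fh^+$.
So $\fs$ can be replaced by a combination of tuples $\succ\fs$, with coefficients in $\bbF_p[D]$ of degree at most $1$.
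Repeat this for all resulting tuples that are not Todd--Thakur.
There are $2^{n-1}$ tuples of weight $n$, so the process ends after at most $2^{n-1}$ rounds.
\end{proof}

\begin{corollary}\label{cor_hom}
The map $\Li$ is an admissible character, and $\Li(\fs)\in\cZ_{\wt(\fs)}$ for all $\fs$.
The admissible characters are exactly the maps $f\circ\Li$, where $f:\cZ\to B$ is a $K$-algebra homomorphism.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem_key} to the character that vanishes on all nonempty tuples. It shows that $\Li$ is an admissible character.
Lemma \ref{lem_red} and \eqref{eqn_Carlitz} then give $\Li(\fs)\in\cZ_{\wt(\fs)}$.
The Todd--Thakur tuples span $\sS/\sR$, and $\Li$ sends them to a basis of $\cZ$ by Theorems \ref{thm_grading} and \ref{thm_basis}.
Thus $\Li$ induces a linear isomorphism $\sS/\sR\to\cZ$.
The last assertion follows, since $\Li(\fs*\ft)=\Li(\fs)\Li(\ft)$.
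\end{proof}

\section{Derivations}\label{sec_der}

In this section, we apply Lemma \ref{lem_key} a second time, now to an infinitesimal initial value.
Put $z_0=\zeta_A(q-1)=\Li(q-1)$, which is nonzero by Theorem \ref{thm_basis}.
For $n\ge1$, let $\cP_n\subset\cZ_n$ be the span of the products $yz$ with $y\in\cZ_r$, $z\in\cZ_{n-r}$ and $0<r<n$.

\begin{lemma}\label{lem_der}
Let $n\ge1$, and let $\lambda:\cZ\to K$ be a $K$-linear form that vanishes at $z_0$, on $\cP_n$, and on $\cZ_r$ for all $r\ne n$.
Then there is a $K$-linear derivation $\partial:\cZ\to K_\infty$ that agrees with $\lambda$ at $z_0$ and on $\cZ_r$ for all $r\le n$.
\end{lemma}

\begin{proof}
Let $\pi:\cZ\to\cZ_0=K$ be the projection.
The form $\lambda$ kills $1$ and all products of two elements of positive weight, so $\pi+\varepsilon\lambda$ is a $K$-algebra homomorphism $\cZ\to B$. It kills $z_0$.
Hence Lemma \ref{lem_key} applies to $\chi=(\pi+\varepsilon\lambda)\circ\Li$ and yields the admissible character
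\[
L(\fs)=\Li(\fs)+\varepsilon\sum_{(\fh,\ft)=\fs}\Li(\fh)\,\lambda(\Li(\ft)).
\]
By Corollary \ref{cor_hom}, it comes from a $K$-algebra homomorphism $\cZ\to B$. This homomorphism has the form $z\mapsto z+\varepsilon\,\partial z$, which means that $\partial$ is a $K$-linear derivation.
If $\fs=(q-1)$ or $\wt(\fs)\le n$, only the term $\ft=\fs$ can contribute to the sum, so $\partial\Li(\fs)=\lambda(\Li(\fs))$.
\end{proof}

\section{The transcendence degree}\label{sec_trdeg}

In this section, we bound the transcendence degree from below by the classical Jacobian argument.
Put $b_n=\dim_K\cZ_n/\cP_n$.

\begin{lemma}\label{lem_trdeg}
For $w\ge q-1$, we have $\trdeg_K\Zalg\ge b_1+\cdots+b_w$.
\end{lemma}

\begin{proof}
For each $1\le n\le w$, choose elements of $\cZ_n$ that form a basis modulo $\cP_n$, or modulo $\cP_n+Kz_0$ when $n=q-1$.
List all of them as $y_1,\ldots,y_m$ in order of nondecreasing weight.
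Then $m+1\ge b_1+\cdots+b_w$, and $z_0,y_1,\ldots,y_m$ lie in $\Zalg$.
It therefore suffices to prove that the entries of
\[
\xi=(\theta,z_0,y_1,\ldots,y_m)
\]
are algebraically independent over $\bbF_q$.

Apply Lemma \ref{lem_der} to the coordinate forms of the chosen bases, extended by zero to the other weights.
We obtain derivations $\partial_1,\ldots,\partial_m$ such that $\partial_i$ kills $\theta,z_0,y_1,\ldots,y_{i-1}$ and $\partial_iy_i=1$.
By Theorem \ref{thm_grading}, multiplication by $n$ on each $\cZ_n$ defines a derivation $\partial_0$, with $\partial_0\theta=0$ and $\partial_0z_0=(q-1)z_0=-z_0$.
Finally, let $d/d\theta$ denote termwise differentiation of Laurent series.
The $\bbF_q$-linear derivations $d/d\theta,\partial_0,\partial_1,\ldots,\partial_m:\cZ\to K_\infty$, evaluated at the entries of $\xi$, form the rows of an upper triangular matrix.
Its diagonal is $(1,-z_0,1,\ldots,1)$, so it is invertible over $K_\infty$.

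Suppose that $F(\xi)=0$ for a nonzero polynomial $F$ over $\bbF_q$, and take $F$ of least total degree.
By the chain rule, our matrix annihilates the gradient of $F$ at $\xi$.
So each partial derivative of $F$ vanishes at $\xi$, and by minimality it is the zero polynomial.
As $\bbF_q$ is perfect, $F=G^p$ for a polynomial $G$ over $\bbF_q$.
Then $G(\xi)=0$, and $\deg G<\deg F$ because $F$ is not constant. This is a contradiction.
\end{proof}

\section{The explicit generators}\label{sec_gen}

In this section, we check that the $z_{n,j}$ generate, and conclude by counting them.

\begin{lemma}\label{lem_span}
For every $n\ge1$, we have $\cZ_n=\cP_n+Kz_{n,1}+\cdots+Kz_{n,b_n}$.
\end{lemma}

\begin{proof}
Fix $1\le j\le b_n$. It is enough to show that $z_{n,j}$ lies outside the proper subspace $W=\cP_n+Kz_{n,1}+\cdots+Kz_{n,j-1}$ of $\cZ_n$.
Identify $\cZ_n$ with $K^d$ through the basis $\zeta_A(\ft_{n,i})$, where $d=d_n\le2^{n-1}$.
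The space $\cP_n$ is spanned by values $\Li(\fs*\ft)$.
By Lemma \ref{lem_red} and the definition of $z_{n,1},\ldots,z_{n,j-1}$, the space $W$ therefore has a basis whose coordinates lie in $\bbF_p[D]$ and have degree at most $M=2^{n-1}4^{n(j-1)}$.

Enlarge this basis by standard basis vectors to $d-1$ independent vectors.
Their signed maximal minors $c_1,\ldots,c_d\in\bbF_p[D]$ are the coefficients of a nonzero linear form that vanishes on $W$; here $c_1=1$ if $d=1$.
Each $c_i$ has degree at most $(d-1)M<4^{nj}$.
The value of the form at $z_{n,j}$ is
\[
\sum_{i=1}^{d}c_i\,D^{\,i\cdot4^{nj}}.
\]
The nonzero summands have distinct degrees, so this value is nonzero and $z_{n,j}\notin W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By Lemma \ref{lem_span} and induction on $w$, the $b_1+\cdots+b_w$ elements $z_{n,j}$ with $n\le w$ and $j\le b_n$ generate $\Zalg$.
For $w\ge q-1$, Lemma \ref{lem_trdeg} says that their number does not exceed $\trdeg_K\Zalg$, so they are algebraically independent over $K$.
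Since $w$ can be arbitrarily large, the whole family $z_{n,j}$ $(n\ge1,\ 1\le j\le b_n)$ is algebraically independent and generates $\cZ$.
Counting its monomials by weight gives
\[
\prod_{n\ge1}(1-X^n)^{-b_n}=\sum_{n\ge0}d_nX^n.
\]
By Theorem \ref{thm_basis} and \eqref{def_an}, we get $b_n=a_n$ for all $n$, and every assertion of the theorem follows.
\end{proof}

\end{document}
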